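\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\L}{\mathbf{L}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[equation]{Remark}

\begin{document}

\title{The integral motive of a cubic fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

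\begin{abstract}
For every subring $\Lambda\subset\Q$ we determine when the Chow motive with $\Lambda$-coefficients of a cubic fourfold $X$, together with the intersection form on its transcendental lattice, comes from a surface. This happens exactly when the Kuznetsov component of $X$ is the derived category of a twisted K3 surface whose Brauer class has order invertible in $\Lambda$. For $\Lambda=\Z$ this is a motivic characterization of the cubics with an associated K3 surface. Combined with a theorem of Gu\'er\'e, it proves an integral form of the conjecture of Bolognesi and Pedrini on rational cubic fourfolds. For the very general member of each Hassett divisor we list the primes that must be inverted. We also prove that torsion self-correspondences are nilpotent on every smooth cubic fourfold.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex and all cubic fourfolds are smooth. For a subring $\Lambda\subset\Q$, let $\sM(\Lambda)$ be the covariant category of Chow motives with coefficients in $\Lambda$, with unit $\un$ and Lefschetz motive $\L$. We write $M(r)=M\otimes\L^r$, so that
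$$\Hom(h(Y)(m),h(Y')(n))=\CH_{\dim Y+m-n}(Y\times Y')\otimes\Lambda .$$
The groups $\CH_i$ have integer coefficients, and $A_i=\CH_i\otimes\Q$.

The rational motive of a smooth projective surface $Z$ has a transcendental summand $t_2(Z)$, see \cite{KMP}. Its cohomology is $T(Z)_\Q$, where $T(Z)\subset H^2(Z,\Z)/\mathrm{tors}$ is the transcendental lattice. For a K3 surface $S$, its only nonzero Chow group is the group $A_0(S)_0$ of $0$-cycles of degree zero.

The intermediate Jacobian of a cubic threefold is a Prym variety which, as a polarized abelian variety, is not a Jacobian. Bolognesi and Pedrini \cite{BP} set up the analogous picture for a cubic fourfold $X$. Over $\Q$ the motive $h(X)$ is a sum of Lefschetz motives and of a motive $t(X)$. The cohomology of $t(X)$ is $T(X)_\Q$, where $T(X)\subset H^4(X,\Z)$ is the transcendental lattice, and its only nonzero Chow group is $A_1(X)_{hom}$. They showed that $t(X)$ is a Prym motive, and asked when it has the form $t_2(Z)(1)$. They conjectured that it does, with $Z$ a K3 surface, if $X$ is rational.

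Rational coefficients lose the distinction that matters for rationality: cubics containing a plane satisfy $t(X)\simeq t_2(S)(1)$, just as Pfaffian cubics do. We treat the question over every ring $\Lambda$, keeping track of the polarization. A \emph{$\Lambda$-similitude} from $Z$ to $X$ is an isomorphism of Hodge structures $\psi:T(Z)_\Lambda\to T(X)_\Lambda$, of type $(1,1)$, such that $(\psi a,\psi b)=-\lambda(a,b)$ for some $\lambda\in\Lambda^\times$. The Hodge--Riemann relations give $\lambda>0$. Let $\sA_X=\langle\sO_X,\sO_X(1),\sO_X(2)\rangle^\perp$ be the Kuznetsov component.

\begin{thm}\label{main}
Let $X$ be a cubic fourfold and $\Lambda\subset\Q$ a subring. The following are equivalent.
\begin{itemize}
\item[(i)] $\sA_X\simeq D^b(S,\alpha)$, where $S$ is a K3 surface and the order of $\alpha\in\operatorname{Br}(S)$ is invertible in $\Lambda$.
\item[(ii)] There are a K3 surface $S$ and an isomorphism in $\sM(\Lambda)$
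$$\un\oplus h(S)(1)\oplus\L^2\oplus\L^4\simeq h(X)$$
which induces a $\Lambda$-similitude with $\lambda=1$.
\item[(iii)] There is a $\Lambda$-similitude from some smooth projective surface to $X$.
\end{itemize}
In {\rm(ii)} one may take the surface that appears in {\rm(i)}.
\end{thm}

For $\Lambda=\Z$, condition (i) is Kuznetsov's condition. Hence the integral motive, with its intersection form, detects associated K3 surfaces. The conjecture of \cite{BP} then follows, with integer coefficients, from recent work of Gu\'er\'e (Cor.~\ref{rational}).

For a very general member of a Hassett divisor $\sC_d$ the polarization can be ignored, and the answer is numerical. Let $b(d)$ be the product of the primes $p\equiv2\pmod3$ dividing $d/2$, multiplied by $3$ if $9\mid d$. Hassett's admissibility condition \cite{Has} is $b(d)=1$.

\begin{thm}\label{divisors}
Let $X$ be very general in $\sC_d$. The following are equivalent.
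\begin{itemize}
\item[(a)] $h(X)\oplus P\simeq h(Z)(1)\oplus P'$ in $\sM(\Lambda)$, for a smooth projective surface $Z$ and motives $P,P'$ whose rational homology in degree $4$ consists of Hodge classes.
\item[(b)] $d/2$ is a norm from $\Q(\sqrt{-3})$, and $b(d)\in\Lambda^\times$.
\end{itemize}
\end{thm}

The passage from rational to integral motives uses the next result, in which no K3 surface is involved.

\begin{thm}\label{torsion}
Let $X$ be any cubic fourfold and let $\Gamma\in\CH_4(X\times X)$. If $\Gamma$ is homologically trivial, then $\Gamma^{\circ2}$ acts as zero on $\CH_0(X_L)$ for every field $L\supset\C$. If $\Gamma$ is torsion, then $\Gamma^{\circ9}=0$.
\end{thm}

For $\Lambda=\Q$ the isomorphism of motives in (i)$\Rightarrow$(ii) is due to B\"ulles \cite{Bul}, following Huybrechts' method for K3 surfaces \cite{Huy2}. Fu and Vial \cite{FV} studied the compatibility of such isomorphisms with intersection forms. The norm condition in (b) is Huybrechts' condition for a twisted K3 surface \cite{Huy1}. What we add is the exact control of denominators and of torsion. The secant construction behind Theorem~\ref{torsion} comes from Galkin--Shinder \cite{GS} and Voisin \cite{Vo2}, and the proof uses Voisin's theorem on decompositions of the diagonal.

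These results fall short of the other problem discussed in \cite{BP}, the finite dimensionality of $h(X)$, of which we prove no new case. Nor do we decide, when $T(X)_\Q$ has non-scalar Hodge endomorphisms, whether an isomorphism $t_2(Z)(1)\simeq t(X)$ can exist in the absence of a similitude.

In Sect.~2 we prove Theorem~\ref{torsion} and an integrality property of Fourier--Mukai kernels. Theorem~\ref{main} is proved in Sect.~3. Sect.~4 contains the proof of Theorem~\ref{divisors} and the applications to rationality.

\section{Integral correspondences on a cubic fourfold}

Fix a cubic fourfold $X$ and a point $x_0\in X$. Let $K=\C(X)$ and let $\delta\in\CH_0(X_K)$ be the generic point. Put
$$\sI=\{\Gamma\in\CH_4(X\times X):\Gamma_*\delta=0\}.$$
These are the classes supported on $D\times X$ for some divisor $D$. By the moving lemma they act as zero on every $\CH_0(X_L)$, so $\sI$ is a two-sided ideal. We use the following known facts.

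\begin{itemize}
\item[(F1)] $\CH_0(X)=\Z x_0$. Moreover $2(\delta-x_0)=0$, since $X$ has a unirational parametrization of degree $2$.
\item[(F2)] $H^*(X,\Z)$ is torsion free and concentrated in even degrees, and $\CH^2(X)$ injects into it. Every integral Hodge class on $X$ is algebraic \cite[Thm.~18]{Vo1}.
\item[(F3)] If $\Delta_X-X\times x_0$ is cohomologous to an element of $\sI$, then $\delta=x_0$ \cite[Thm.~1.1]{Vo2}.
\item[(F4)] For $Y$ smooth and projective, Bloch's maps $\CH^i(Y)_{tors}\to H^{2i-1}(Y,\Q/\Z)$ commute with correspondences \cite{Bl}. They are injective for $i=2$ \cite{MS}.
\end{itemize}

Call a $4$-cycle on $X\times X$ \emph{dominant} if each of its components dominates both factors.

\begin{lm}\label{moving}
Every class in $\CH_4(X\times X)$ is represented by a dominant cycle.
\end{lm}

\begin{proof}
Let $W$ be a subvariety of dimension $4$. Hypersurfaces of large degree containing $W$ embed $(X\times X)\setminus W$. By Bertini's theorem, four general ones cut out $W+W'$ with $W'$ irreducible. Off $W$, the variety $W'$ meets a fixed general fibre of either projection in a nonempty finite set, so it is dominant. A general complete intersection $W''$ of the same degrees is also dominant, and $[W]=[W'']-[W']$.
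\end{proof}

\begin{lm}\label{symmetric}
Let $\Theta$ be a dominant cycle which is equal, as a cycle, to its transpose. Then $\Theta_*\delta\in\Z\delta+\Z x_0$.
\end{lm}

\begin{proof}
The claim is clear for the diagonal. So we may suppose that $\Theta$ is the reduced cycle $W\cup W^t$, with $W\ne\Delta_X$ irreducible. If the line through a general pair $(x,y)\in W$ lies in $X$, then $x$ and $y$ are rationally equivalent over $\C(W)$, and $\Theta_*\delta\in\Z\delta$.

Otherwise this line cuts out $x+y+z$ on $X$. Choose a smooth projective model $V$ of the image of $W$ in $\operatorname{Sym}^2X$ on which the line and the point $z$ are everywhere defined. The lines form a $\P^1$-bundle $R\to V$, with morphisms $\phi:R\to\P^5$ and $z:R\to V\to X$. As divisors,
$$\phi^*X=R_1+R_2+R_0 .$$
Here $R_1$ is the section given by $z$, and $R_2$ is the bisection given by $\{x,y\}$, which is birational to $\Theta$. The divisor $R_0$ is a union of fibres mapped to lines in $X$.

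Let $i:X\to\P^5$ be the inclusion. The $0$-cycle $\phi^*i_*\delta$ on $R_K$ is the generic fibre of the cycle $\phi^*X$ over $X$. We push it forward by $z$. The contribution of $R_1$ is a multiple of $\delta$. So is that of $R_0$, because there $z$ and $\delta$ lie on a line of $X$. A line of $\P^5$, over any extension field, cuts out the class $3x_0$ on $X$. Hence $R_2$ contributes $m(3x_0-\delta)-\Theta_*\delta$, where $m=\deg\Theta_*\delta$. On the other hand $i_*\delta=i_*x_0$ in $\CH_0(\P^5_K)$. The sum of the three contributions is therefore $z_*\phi^*i_*x_0$, which lies in $\Z x_0$.
\end{proof}

\begin{lm}\label{factor}
Every element of $\sI$ factors in $\sM(\Z)$ through $h(D)(1)$, for a smooth projective, possibly disconnected, threefold $D$. The map $h(X)\to h(D)(1)$ is the Gysin map of a morphism $j:D\to X$.
\end{lm}

\begin{proof}
Let $W\subset X\times X$ be a subvariety of dimension $4$ which does not dominate the first factor. Choose a divisor containing its projection and smooth at the generic point of that projection. Let $D$ be a resolution which is an isomorphism over the smooth locus. Then $W$ lifts birationally to $D\times X$, and the lift is the required map $h(D)(1)\to h(X)$. For a sum of subvarieties take the disjoint union of these threefolds.
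\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
First let $\Theta$ be homologically trivial with $\Theta_*\delta\in\Z\delta+\Z x_0$. We claim that $\Theta\in\sI$. Since $\Theta_*\delta$ has degree zero, (F1) shows that it is $0$ or $\delta-x_0$. In the second case $\Delta_X-X\times x_0-\Theta\in\sI$, and (F3) gives $\delta-x_0=0$. This proves the claim.

Now let $\Gamma$ be homologically trivial. Represent it by a dominant cycle $\sum n_iW_i$, with projections $a_i,b_i:W_i\to X$. Lemma~\ref{symmetric} and the claim give $\Gamma+\Gamma^t\in\sI$. Let $U\subset X$ be a dense open set over which all the $a_i$ are finite \'etale. Then $(\Gamma\circ\Gamma^t)_*\delta$ is the generic fibre of
$$\sum_{i,j}n_in_j\,(b_i,b_j)_*\big[\,\overline{a_i^{-1}(U)\times_Ua_j^{-1}(U)}\,\big],$$
the closures being taken in $W_i\times W_j$. This cycle is dominant and symmetric, so $\Gamma\circ\Gamma^t\in\sI$ as well. Hence
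$$\Gamma^{\circ2}=\Gamma\circ(\Gamma+\Gamma^t)-\Gamma\circ\Gamma^t\in\sI,$$
which is the first assertion.

By Lemma~\ref{factor}, $\Gamma^{\circ2}$ factors through $h(D)(1)$. Applying this to $\Gamma^t$ and transposing, it also factors through $h(D')$ for a threefold $D'$. Thus $\Gamma^{\circ4}$ factors through a morphism $h(D')\to h(D)(1)$, that is, a $2$-cycle on $D'\times D$. Resolving the components of this cycle gives a smooth projective surface $\Sigma$, possibly disconnected, and a factorization
$$\Gamma^{\circ4}:\ h(X)\xrightarrow{\ a\ }h(\Sigma)(1)\xrightarrow{\ b\ }h(X).$$
Suppose that $\Gamma$ is torsion; it is then homologically trivial by (F2). The torsion class $a\circ\Gamma\circ b\in\CH^2(\Sigma\times\Sigma)$ is the image of $\Gamma$ under the correspondence $b^t\times a$. Since $H^7(X\times X,\Q/\Z)=0$, it vanishes by (F4). Therefore $\Gamma^{\circ9}=b\circ(a\circ\Gamma\circ b)\circ a=0$.
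\end{proof}

The third Chern character of a complex has denominators in general. On the product of $X$ with a K3 surface they only affect exterior products.

\begin{prop}\label{integral}
Let $S$ be a K3 surface and $e\in K_0(S\times X)$. There is a cycle $\Gamma_0\in\CH^3(S\times X)$ such that $\ch_3(e)-\Gamma_0$ is a $\Q$-linear combination of exterior products of cycles on $S$ and $X$.
\end{prop}

\begin{proof}
Since $H^1(S,\Z)=0$, exterior products generate $\CH^1(S\times Y)$ for every smooth projective $Y$. We show that they also generate $\CH^2(S\times X)$.

Let $c\in\CH^2(S\times X)$. Apply Lemma~\ref{factor} to $2(\Delta_X-X\times x_0)\in\sI$ and pull back $c$. This gives
$$2c=2\,c|_{S\times x_0}\times X+(\mathrm{id}\times j)_*w,\qquad w\in\CH^1(S\times D).$$
So $2c$ is a sum of products. By the K\"unneth formula, the Lefschetz $(1,1)$ theorem and (F2), $c$ is cohomologous to a sum of products $c'$. Then $2(c-c')$ is a homologically trivial sum of products. Since $\CH^1(S)$, $\CH^1(X)$ and $\CH^2(X)$ inject into cohomology, it has the form $y\times X$. Restriction to $S\times x_0$ shows that $y=2y'$. Hence $c-c'-y'\times X$ is torsion. It vanishes by (F4), because $H^3(S\times X,\Q/\Z)=0$.

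Let $F^\bullet$ be the filtration of $K_0(S\times X)$ by codimension of support. The map $[V]\mapsto[\sO_V]$ is a surjection $\CH^i\to F^i/F^{i+1}$, see \cite[Ex.~15.1.5]{Fu}. Using it for $i=0,1,2$, we write $e$ as a sum of exterior products and of a class $e'\in F^3$. If $e'\equiv\sum n_i[\sO_{V_i}]$ modulo $F^4$, with $V_i$ of codimension $3$, then $\ch_3(e')=\sum n_i[V_i]$. This is the required cycle.
\end{proof}

\section{Special cubic fourfolds}

In this section we prove Theorem~\ref{main}. The implication (ii)$\Rightarrow$(iii) is trivial. We first construct the isomorphism of motives, and then recover the twisted K3 surface from a similitude.

\begin{prop}\label{cycle}
Suppose that $\sA_X\simeq D^b(S,\alpha)$ with $\operatorname{ord}(\alpha)\in\Lambda^\times$. There is $\Gamma\in\CH^3(S\times X)\otimes\Lambda$ such that $\Gamma$ and $-\Gamma^t$ induce mutually inverse isomorphisms
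$$A_0(S)_0\simeq A_1(X)_{hom},\qquad T(S)_\Lambda\simeq T(X)_\Lambda .$$
\end{prop}

\begin{proof}
The index $r$ of $\alpha$ over $\C(S)$ has the same prime factors as its order, so $r\in\Lambda^\times$. Extending a twisted vector space of dimension $r$ to a reflexive sheaf gives an $\alpha$-twisted vector bundle $G$ of rank $r$. The embedding $\Phi:D^b(S,\alpha)\to D^b(X)$ is a Fourier--Mukai functor \cite{CS}. Hence $F=\Phi(G\otimes-):D^b(S)\to D^b(X)$ has an untwisted kernel $e$, and its right adjoint $F'$ has kernel $e^\vee[2]$.

The Chern character identifies the numerically trivial parts of $K_0(S)_\Q$ and $K_0(X)_\Q$ with $A_0(S)_0$ and $A_1(X)_{hom}$. These subspaces are mapped to each other by $F$ and $F'$. Multiplication by the Todd class is the identity on both. By Grothendieck--Riemann--Roch, $F$ and $F'$ therefore act on them as $\ch_3(e)$ and $-\ch_3(e)^t$.

The functor $F'F$ is the tensor product with $G^\vee\otimes G$, so it acts as $r^2$ on $A_0(S)_0$. A numerically trivial class in $K_0(X)_\Q$ is orthogonal to the $\sO_X(i)$, so it equals $\Phi(\xi)$ for some $\xi\in K_0(S,\alpha)_\Q$. If $F'$ kills it, then $[G\otimes G^\vee]\cdot\xi=0$. Since $[G\otimes G^\vee]$ is a unit of $K_0(S)_\Q$, we get $\xi=0$. Thus $F'$ is injective on $A_1(X)_{hom}$, and $F/r$ and $F'/r$ are mutually inverse on the two subspaces.

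Exterior products act as zero on homologically trivial cycles. Hence $\Gamma=\Gamma_0/r$, with $\Gamma_0$ as in Prop.~\ref{integral}, gives the first isomorphism.

A morphism in $\sM(\Q)$ which is bijective on all Chow groups is an isomorphism \cite[Lemma~2.3]{BP}. So $\Gamma$ induces $t_2(S)(1)\simeq t(X)$, and in particular $T(S)_\Q\simeq T(X)_\Q$. We also use the following consequence of \cite{BS} and \cite[Thm.~7.4.3]{KMP}:
\begin{equation}\label{BS}
\text{a self-correspondence of $S$ which kills $A_0(S)_0$ induces zero on $t_2(S)$.}
\end{equation}
It shows that $-\Gamma^t\circ\Gamma$ is the identity on $T(S)_\Q$. Both $\Gamma$ and $\Gamma^t$ have coefficients in $\Lambda$, which gives the second isomorphism.
\end{proof}

\begin{lm}\label{surj}
Let $D$ be a finite $\Lambda$-module generated by fewer than $m$ elements. Any two surjections $\Lambda^m\to D$ differ by an automorphism of $\Lambda^m$.
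\end{lm}

\begin{proof}
Let $n$ be the exponent of $D$. The ring $\Lambda/n$ is a product of local rings. By uniqueness of minimal free covers, the two surjections differ by an element of $GL_m(\Lambda/n)$. Moreover the kernel of either one contains a member of a basis of $(\Lambda/n)^m$. Rescaling that vector, we may assume that the element lies in $SL_m(\Lambda/n)$. It then lifts to $SL_m(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(i)}$\Rightarrow${\rm(ii)}]
Put $M=\un\oplus h(S)(1)\oplus\L^2\oplus\L^4$. Let $\psi:T(S)_\Lambda\to T(X)_\Lambda$ be induced by the cycle $\Gamma$ of Prop.~\ref{cycle}. Its inverse is $-\psi^t$, so it is a similitude with $\lambda=1$. In particular it identifies the dual lattices, and the two discriminant groups, which we denote by $D$.

We first extend $\psi$ to all of homology. Let $J_S\subset H^2(S,\Lambda)$ and $J_X\subset H^4(X,\Lambda)$ be the modules of Hodge classes, of ranks $\rho$ and $\rho+1$. By unimodularity there are surjections $J_S^\vee\to D$ and $J_X^\vee\to D$ such that
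$$H^2(S,\Lambda)=J_S^\vee\times_DT(S)_\Lambda^\vee,\qquad H^4(X,\Lambda)=J_X^\vee\times_DT(X)^\vee_\Lambda .$$
Lemma~\ref{surj} gives an isomorphism $J_S^\vee\oplus\Lambda\simeq J_X^\vee$ over $D$. In the degrees $0,2,6,8$ the homology groups of $M$ and $X$ are free of rank one. Hence $\psi$ extends to an isomorphism of graded Hodge structures
$$\Psi:H_*(M,\Lambda)\to H_*(X,\Lambda).$$

The difference $\Psi-\Gamma_*$ vanishes on $T(S)$. It is therefore a $\Lambda$-linear combination of products of Hodge classes on $M$ and on $X$. These classes are algebraic, by the Lefschetz $(1,1)$ theorem and (F2). The same holds for $\Psi^{-1}+\Gamma^t_*$. Adding exterior products to $\Gamma$ and $-\Gamma^t$, we obtain morphisms
$$f:M\to h(X),\qquad g:h(X)\to M$$
in $\sM(\Lambda)$. They are mutually inverse on homology, and also on homologically trivial cycles with rational coefficients. So $gf-1$ and $fg-1$ have square zero on rational Chow groups. By \cite[Lemma~2.3]{BP}, $f_\Q$ is an isomorphism.

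Over $\Q$, the motive $M$ is the sum of $t_2(S)(1)$ and of Lefschetz motives. The component of $gf-1$ from $t_2(S)(1)$ to itself vanishes by \eqref{BS}. The components between Lefschetz motives vanish because they are homologically trivial. Only components $\L\to t_2(S)(1)$ and $t_2(S)(1)\to\L^3$ remain. Hence $(gf-1)^3$ is torsion. Conjugating by $f_\Q$, so is $(fg-1)^3$.

The groups $\CH^2(S\times S)$ and $\CH^2(S)$ are torsion free by (F4), and so is $\CH^1(S)$. Thus $\End(M)$ is torsion free and $(gf-1)^3=0$. By Theorem~\ref{torsion}, applied after clearing denominators, $fg-1$ is nilpotent. So $gf$ and $fg$ are invertible, and $f$ is an isomorphism.
\end{proof}

For the converse we recall some facts from \cite[\S2]{AT}. The Mukai lattice of $\sA_X$ is isometric to $\widetilde H=U^4\oplus E_8(-1)^2$. Its transcendental lattice is $T(X)$ with the opposite form. The orthogonal complement $N(X)$ of the latter is the numerical Grothendieck group of $\sA_X$, and it contains a primitive copy of the root lattice $A_2$.

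Let $v\in N(X)$ be primitive and isotropic, with $(v,N(X))=n\Z$. A moduli space $S$ of stable objects of class $v$ is a K3 surface, and the twisted universal family gives an equivalence $D^b(S,\alpha)\simeq\sA_X$, see \cite[Thm.~29.2, Prop.~33.1 and its proof]{BLMNPS}. A class $w$ with $(v,w)=n$ corresponds to a twisted complex of rank $\pm n$. Its determinant shows that $n\alpha=0$. Hence condition (i) follows from
\begin{equation}\label{iso}
\text{$N(X)$ contains a primitive isotropic $v$ with $(v,N(X))=n\Z$, $n\in\Lambda^\times$.}
\end{equation}

Call a prime $p$ \emph{good} if the quadratic form $x^2/2$ on $N(X)/pN(X)$ has a zero outside the radical of the bilinear form.

\begin{lm}\label{local}
Condition \eqref{iso} holds if and only if $N(X)_\Q$ is isotropic and every prime not invertible in $\Lambda$ is good.
\end{lm}

\begin{proof}
Necessity is clear. Put $N=N(X)$ and suppose $N_\Q$ isotropic. Since $A_2$ is definite, $N$ has rank at least $3$. The quadric $Q\subset\P(N_\Q)$ is then a rational variety, so it satisfies weak approximation. Consider the points of $Q(\Q_p)$ whose primitive representative $v$ satisfies $(v,N\otimes\Z_p)=\Z_p$. They form an open set. By Hensel's lemma it is nonempty if $p$ is good, and it is all of $Q(\Q_p)$ if $p\nmid\det N$. Choose a rational point in this set for each of the finitely many primes that divide $\det N$ and are not invertible in $\Lambda$.
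\end{proof}

The next lemma is due to Morrison \cite{Mo}. We include a proof of the integral statement that we need.

\begin{lm}\label{morrison}
If $Z$ is a smooth projective surface with $p_g=1$, then $T(Z)$ embeds primitively in the K3 lattice.
\end{lm}

\begin{proof}
We may take $Z$ minimal. Then $K_Z^2\ge0$, and Noether's formula gives $b_2=22-8q-K_Z^2\le22$. The lattice $H^2(Z,\Z)/\mathrm{tors}$ is unimodular, with positive index $3$. If it is even, add copies of $E_8(-1)$.

If it is odd, add copies of $\langle-1\rangle$ to obtain an odd unimodular lattice $H$ of signature $(3,19)$. The primitive sublattice $T=T(Z)$ is even, being orthogonal to $K_Z$. So it lies in the sublattice $H_0$ of even vectors. Let $w\in H$ be characteristic and let $y\in H$ be odd. Characteristic vectors have square divisible by $8$. Hence $H_0+\Z\frac w2$ and $H_0+\Z(\frac w2+y)$ are even and unimodular, so both are K3 lattices. If $T$ were primitive in neither, $T_\Q$ would meet both $\frac w2+H_0$ and $\frac w2+y+H_0$. The difference of two such vectors would be an odd vector of $T_\Q\cap H=T$, a contradiction.
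\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(iii)}$\Rightarrow${\rm(i)}]
Let $\psi$ be a $\Lambda$-similitude from $Z$ to $X$, with multiplier $\lambda$. Then $p_g(Z)=1$. By Lemma~\ref{morrison}, $T(Z)$ embeds primitively in $\widetilde H$ with orthogonal complement $N'\supset U$. For a lattice $L$, write $L^\lambda$ for $L$ with its form multiplied by $\lambda$.

The rational form $E_8$ is a sum of eight squares, and $\lambda>0$ is a sum of four rational squares. Hence $\widetilde H^\lambda_\Q\simeq\widetilde H_\Q$. By Witt's theorem $N(X)_\Q\simeq(N')^\lambda_\Q$, which is isotropic.

Let $p$ be a prime not invertible in $\Lambda$. Then $\lambda\in\Z_p^\times$, so $\widetilde H^\lambda\otimes\Z_p$ is even and unimodular, with square determinant. Through $\psi$, the even $\Z_p$-lattices $N(X)\otimes\Z_p$ and $(N')^\lambda\otimes\Z_p$ have the same rank, the same determinant up to squares of units, and the same discriminant quadratic form. They are therefore isometric \cite[Cor.~1.9.3]{Ni}. The second one contains a unimodular hyperbolic plane, so $p$ is good. Lemma~\ref{local} gives \eqref{iso}, and hence (i).
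\end{proof}

Together, these arguments show that \eqref{iso} is equivalent to the conditions of Theorem~\ref{main}.

\section{Rationality conjectures}

Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY} proved that the very general cubic fourfold is irrational. Refining their method, Gu\'er\'e \cite{Gu} has shown that the transcendental lattice of a rational cubic fourfold is Hodge isometric over $\Z$, up to sign and Tate twist, to that of a projective K3 surface. His preprint is used only for the rational case of the next corollary.

\begin{cor}\label{rational}
Suppose that $X$ is rational, or that $X\in\sC_d$ with $b(d)=1$. Then there is a K3 surface $S$ such that
$$h(X)\simeq\un\oplus h(S)(1)\oplus\L^2\oplus\L^4\quad\text{in }\sM(\Z).$$
In particular $t(X)\simeq t_2(S)(1)$, and $\CH_1(X_L)\simeq\CH_0(S_L)$ for every field $L\supset\C$.
\end{cor}

\begin{proof}
Condition (iii) of Theorem~\ref{main} holds with $\Lambda=\Z$, by \cite{Gu} in the first case and by \cite{Has} in the second. The isomorphism $t(X)\simeq t_2(S)(1)$ was obtained in the proof of Prop.~\ref{cycle}. For the last assertion, extend scalars to $L$ and apply $\Hom(\L,-)$.
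\end{proof}

\begin{rk}
The integral motive gives no further obstruction to rationality. Project the surface $S$ of Cor.~\ref{rational} generically to $\P^4$. Blow up the double points, and then the strict transform of the surface. The result is a rational fourfold $Y$, and by the blow-up formula $h(Y)$ is the direct sum of $h(X)$ and of Lefschetz motives in $\sM(\Z)$. On the other hand, the preprint \cite{OAI} asserts that the very general member of $\sC_d$ is irrational for all sufficiently large $d$ with $b(d)=1$.
\end{rk}

\begin{proof}[Proof of Theorem \ref{divisors}]
For $X$ very general in $\sC_d$, the lattice $T(X)$ has rank $21$ and its rational Hodge endomorphisms are scalars. An isomorphism as in (a) induces a Hodge isomorphism $\psi:T(Z)_\Q\to T(X)_\Q$, which therefore multiplies the forms by a rational number $-\lambda$.

On each side, $T_\Lambda$ is the intersection of $H_4/\mathrm{tors}$ with $T_\Q$, and $T_\Lambda^\vee$ is its projection to $T_\Q$. So $\psi$ preserves both lattices. But $\psi(T(Z)_\Lambda^\vee)=\lambda\,T(X)_\Lambda^\vee$, whence $\lambda\in\Lambda^\times$. Thus (a) implies condition (iii) of Theorem~\ref{main}, and it clearly follows from (ii). It remains to make the conditions of Lemma~\ref{local} explicit.

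The lattice $N=N(X)$ has rank $3$ and determinant $-d$. Let $w$ generate the orthogonal complement of $A_2$, and put $w^2=-2m$. The index of $A_2\oplus\Z w$ in $N$ is $1$ or $3$. In the first case $m=d/6$. In the second $m=3d/2$, and integrality of the gluing vector forces $d\equiv2\pmod3$. On $A_2\oplus\Z w$ the quadratic form is
$$x^2-xy+y^2-mz^2 .$$
Since $3$ is a norm from $\Q(\sqrt{-3})$, this form is isotropic over $\Q$ if and only if $d/2$ is a norm. Assume this. We show that the primes which are not good are the divisors of $b(d)$.

Let $p\ne3$, so that $N/pN$ carries the displayed form. If $p\nmid m$, there is a zero with $z=1$ and $(x,y)\ne0$, so $p$ is good. If $p\mid m$, the radical is spanned by $w$. Then $p$ is good exactly when $x^2-xy+y^2$ is isotropic modulo $p$, that is, when $p\equiv1\pmod3$.

Let $p=3$. If $3\nmid d$, then $N/3N$ is nondegenerate of rank $3$, and $3$ is good. If $3\mid d$, then $N=A_2\oplus\Z w$, and the form reduces to $(x+y)^2-mz^2$ with $m=d/6$. When $9\mid d$, all its zeros lie in the radical. When $9\nmid d$, the integer $m$ is a norm prime to $3$, so $m\equiv1\pmod3$ and $3$ is good.
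\end{proof}

\begin{rk}
Two families of cubics fibered over a plane are studied in \cite{BP}. For a very general cubic containing a plane $(d=8)$, the motive comes from a surface exactly when $2$ is inverted. For a very general cubic fibered in sextic del Pezzo surfaces $(d=18)$, it does so exactly when $3$ is inverted.

For $d=12$, $20$ or $30$, the integer $d/2$ is not a norm. The very general member of these divisors therefore satisfies $t(X)\not\simeq t_2(Z)(1)$ for every surface $Z$. So the expectation in the introduction of \cite{BP}, that the transcendental motive of every special cubic comes from a K3 surface, must be restricted.
\end{rk}

\end{document}
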